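\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{A short proof of the uniform orbital stability of the black soliton
for the one-dimensional Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
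\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard and Zhang on the stability of the
black soliton in $L^\infty$, modulo translations only. The solution of the inverse
scattering problem is replaced by one variational inequality and the conservation of mass.
\end{abstract}

\section{Introduction}

The Gross--Pitaevskii equation on the line,
\begin{equation}\label{GP}
iu_t+u_{xx}=(|u|^2-1)u,\qquad u(0,x)=u_0(x),
\end{equation}
is the Hamiltonian flow of the energy
\[
H(u)=\int_\R \frac12|u_x|^2+\frac14(|u|^2-1)^2\,dx .
\]
It has a family of traveling waves with speeds in $(-\sqrt2,\sqrt2)$. The one at rest is the
black soliton $U_0(x)=\tanh(x/\sqrt2)$. For every $u_0\in U_0+H^1(\R)$, problem \eqref{GP} has a unique
solution $u\in U_0+C(\R,H^1(\R))$, and $H(u(t))$ is constant; see \cite{Zh} and \cite[Theorem 1]{BGSS}.

The waves of nonzero speed were shown to be orbitally stable by Lin \cite{Lin}. For $U_0$, orbital
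stability in the energy space is due to B\'ethuel, Gravejat, Saut and Smets \cite{BGSS}. Gallay and
Pelinovsky \cite{GaPe} gave a proof based on a higher conservation law, and Gravejat and Smets \cite{GS}
proved asymptotic stability; see \cite{HM} for a recent account. These results
allow a time-dependent phase factor, and they do not control the perturbation in $L^\infty(\R)$.
The long-time asymptotics of Cuccagna and Jenkins \cite{CJ} do determine the phase, but only inside the sound cone,
and with constants that depend on the datum. The uniform bound with no phase factor is the main theorem of
G\'erard and Zhang \cite{GZ}, and theirs is the only earlier argument for it that we know of. We prove it in the following form.

\begin{Theorem}\label{main}
There are constants $\vep_0,C>0$ with the following property. Let $0<\vep\le\vep_0$ and $u_0=U_0+\vep u_1$, where
\begin{equation}\label{hyp}
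\sup_{x\in\R}\,\jb x^4|\p^ku_1(x)|\le1\qquad\text{for } k\le2 .
\end{equation}
Then there is $c\in\R$, with $|c|\le C\vep$, such that the unique solution of \eqref{GP} satisfies
\[
\|u(t,\cdot+ct)-U_0\|_{L^\infty(\R)}\le C\vep\qquad\text{for all } t\in\R .
\]
\end{Theorem}

This contains \cite[Theorem 1.1]{GZ}, where \eqref{hyp} is assumed for $k\le3$. As in \cite{GZ}, stability follows
for the distance $d_E(u,w)=|u(0)-w(0)|+\|u'-w'\|_{L^2}+\||u|^2-|w|^2\|_{L^2}$, here with a linear rate.

\begin{Corollary}\label{cor}
Under the same assumptions, $d_E(u(t,\cdot+ct),U_0)\le C\vep$ for all $t\in\R$.
\end{Corollary}

We work with $q(t,x)=u(2t,\sqrt2x)$, for which the soliton is $\tanh x$ and the equation is
\begin{equation}\label{NLS}
iq_t+q_{xx}=2(|q|^2-1)q .
\end{equation}
As Zakharov and Shabat \cite{ZS} found, \eqref{NLS} is the compatibility condition $A_t-B_x+[A,B]=0$ of the system
\begin{equation}\label{Lax}
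\chi_x=A\chi,\qquad \chi_t=B\chi,
\end{equation}
where $\lambda\in\C$ and
\[
A=\begin{pmatrix}-i\lambda&i\bar q\\-iq&i\lambda\end{pmatrix},\qquad
B=-2\lambda A+\begin{pmatrix}i(|q|^2-1)&\bar q_x\\ q_x&-i(|q|^2-1)\end{pmatrix}.
\]
The idea is to compare $q$ with the masses on the two sides of $x$,
\[
n_+(t,x)=\int_x^{+\infty}(1-|q(t,y)|^2)\,dy,\qquad n_-(t,x)=\int_{-\infty}^x(1-|q(t,y)|^2)\,dy .
\]
In a suitable moving coordinate $\xi$ we prove that
\begin{equation}\label{two}
|q-\tanh\xi|\le 1-\tanh\xi-n_++C\vep,\qquad
|q-\tanh\xi|\le 1+\tanh\xi-n_-+C\vep .
\end{equation}
The total mass $n_++n_-$ is conserved and equals $2+O(\vep)$, so the theorem follows by adding these inequalities.
The second is the mirror image of the first. To get the first, we show by one contour integration that, for $|\omega|=1$,
the number $n_++\Im(\omega^2q)$ is the minimum of a quadratic functional. We then evaluate this functional on an explicit test function.

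The argument of \cite{GZ} constructs transformation kernels, derives the Marchenko equations, solves them by perturbation, and checks
that the result solves \eqref{GP}. None of these steps is needed here. Nor do we use Propositions 6.1--6.3 of \cite{GZ}, according to which the
transition coefficient $a$ has exactly one zero and the reflection coefficient $b/a$ is uniformly $O(\vep)$. This matters, because those
two properties can fail: for small compactly supported perturbations, $|b/a|$ generically tends to $1$ at the edges of the continuous spectrum,
and $a$ may have further zeros near the edges (see \cite{CJ} and Remark \ref{rem}). Our inequality needs only $|b/a|\le1$, and our test function
vanishes at any further zeros.

The direct scattering theory in Sections 2 and 3 is classical \cite{ZS,FT,GZ,CJ}; we prove the little that we use.
Variational principles for the Gelfand--Levitan equation go back at least to Kanal and Moses \cite{KM}. Closest in spirit to Section 4 is the work of
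Volberg and Yuditskii \cite{VY} on Jacobi matrices, where Jost solutions are reproducing kernels for a form built from the reflection coefficient,
and the left and right problems are dual to each other. What appears to be new is \eqref{two} and its use for stability. Beyond textbook
analysis, the proof relies only on the well-posedness result recalled above and on van der Corput's lemma.

Section 2 introduces the Jost solutions and Section 3 the transition coefficients. The variational principle is proved in Section 4 and
Theorem \ref{main} in Section 5. Two routine lemmas are proved in Appendix A, and Corollary \ref{cor} in Appendix B.

\medskip\noindent
{\bf Notation.} We write $\jb x=(1+x^2)^{1/2}$. The constants $C$ and those in $O(\cdot)$ are absolute. The constants in $O_*(\cdot)$ may depend on everything
except the spectral variable $z$. For $\chi,\eta\in\C^2$ we set
\[
\{\chi,\eta\}=\chi_1\eta_2-\chi_2\eta_1,\qquad \tilde\chi=\col{\bar\chi_2}{\bar\chi_1},\qquad
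\text{so that}\quad\overline{\{\chi,\eta\}}=-\{\tilde\chi,\tilde\eta\}.
\]

\section{Jost solutions and their asymptotics}

Write $q(0,x)=\tanh x+v(x)$. The following standard facts are proved in Appendix A.

\begin{Lemma}\label{cauchy}
If $v_n\to v$ in $H^1$, the corresponding solutions satisfy $\|q_n(t)-q(t)\|_{L^2}\to0$ for each $t$.
If $v\in C_c^\infty(\R)$, then $q-\tanh$ is a smooth function of $t$ with values in the Schwartz class.
\end{Lemma}

Until the approximation argument at the end of Section 5, we assume that $\vep$ is small and that
\begin{equation}\label{v}
v\in C_c^\infty(\R),\qquad |\p^kv(x)|\le\vep\jb x^{-4}\quad\text{for }k\le2 .
\end{equation}
For $z\ne0$ we put
\[
\lambda=\tfrac12(z+z^{-1}),\qquad \zeta=\tfrac12(z-z^{-1}),\qquad \theta=\zeta(x-2\lambda t).
\]
Note that $\Im\zeta$ has the sign of $\Im z$. We use the sets
\[
D=\{\Im z\ge0,\ |z|\ge\tfrac12\},\qquad \Omega=\{\Im z>0,\ |z|>1\}.
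\]
The boundary of $\Omega$ consists of $\Sigma=\{z\in\R:|z|>1\}$ and of the closed upper unit semicircle $\Gamma$.
On both, $\lambda$ is real. The functions $\zeta$ and $\theta$ are real on $\Sigma$ and purely imaginary on $\Gamma$.

By compatibility, a solution of $\chi_x=A\chi$ at $t=0$ extends uniquely to a solution of \eqref{Lax} on $\R^2$.
Since $A$ and $B$ have trace zero, the Wronskian $\{\chi,\eta\}$ of two solutions is independent of $(t,x)$.
If $\lambda$ is real, $\chi\mapsto\tilde\chi$ maps solutions to solutions.

\subsection{The case of the soliton}

Let $p(x)=\frac12(1+\tanh x)$ and $a^0(z)=\dfrac{z-i}{z+i}$, and set
\begin{equation}\label{m0}
m_+^0=p\col{1/z}{1}+(1-p)\,a^0\col{-1/z}{1},\qquad
m_-^0=(1-p)\col{1}{-1/z}+p\,a^0\col{1}{1/z}.
\end{equation}
Using $p'=2p(1-p)$, one checks that $\psi^0=e^{i\zeta x}m_+^0$ and $\varphi^0=e^{-i\zeta x}m_-^0$ solve $\chi_x=A\chi$ for $q=\tanh x$.
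They satisfy $\{\varphi^0,\psi^0\}=(1-z^{-2})a^0$, and $\varphi^0=a^0\tilde\psi^0$ for real $z$.

\subsection{The perturbed case}

The Jost solutions $\psi$ and $\varphi$ are the solutions of \eqref{Lax} such that, at $t=0$, $\psi=\psi^0$ to the right of the support of $v$
and $\varphi=\varphi^0$ to the left of it. For each $(t,x)$ they are holomorphic in $z\in\C\setminus\{0,-i\}$. Moreover
\begin{equation}\label{sym}
\tilde\psi=z\psi,\qquad\tilde\varphi=-z\varphi\qquad\text{for }z\in\Gamma,
\end{equation}
because this holds for $\psi^0$ and $\varphi^0$, the function $a^0$ being purely imaginary on $\Gamma$. We write
\[
\psi=e^{i\theta}m_+,\qquad\varphi=e^{-i\theta}m_- .
\]

\begin{Lemma}\label{jost}
{\rm(1)} For fixed $t$ and $z$, $m_+\to(1/z,1)^T$ as $x\to+\infty$ and $m_-\to(1,-1/z)^T$ as $x\to-\infty$, faster than any power of $1/|x|$.

\noindent{\rm(2)} For fixed $(t,x)$ and $z\in D$,
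\begin{equation}\label{exp}
m_+=\col{\bar q/z}{1-in_+/z}+O_*(z^{-2}),\qquad m_-=\col{1-in_-/z}{q/z}+O_*(z^{-2}).
\end{equation}
At $t=x=0$ the implied constants are absolute.

\noindent{\rm(3)} At $t=0$ we have $|m_\pm-m_\pm^0|\le C\vep\jb x$ for all $x\in\R$ and $z\in D$.
\end{Lemma}

\begin{proof}
We have $\p_tm_+=(B+2i\lambda\zeta)m_+$. As $x\to+\infty$, this matrix converges rapidly, locally uniformly in $t$, to a constant matrix
that annihilates $(1/z,1)^T$. Since (1) holds for $m_+$ at $t=0$, Gronwall's lemma gives it for all $t$. The same argument applies to $m_-$.

Now fix $t$. It suffices to prove (2) and (3) for $m_+$, because the substitution $q(x)\to-\bar q(-x)$, $\chi(x)\to(\chi_2(-x),-\chi_1(-x))^T$
preserves the equation $\chi_x=A\chi$ and exchanges the two ends of the line. We have
\[
\p_xm_+=N(q)m_+,\qquad N(q)=\begin{pmatrix}-iz&i\bar q\\-iq&i/z\end{pmatrix}.
\]
The matrices $N=N(\pm1)$ satisfy $N^2=-2i\zeta N$. Hence, for $s\ge0$ and $z\in D$,
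\[
|e^{-sN}|=\Bigl|I-N\int_0^se^{2i\zeta\sigma}d\sigma\Bigr|\le1+C|z|\min(s,|\zeta|^{-1})\le C\jb s .
\]
So the propagator of $N(\sgn x)$ from $y$ to $x\le y$, which is a product of at most two such exponentials, is bounded by $C\jb x\jb y$.
By Duhamel's formula and Gronwall's lemma, any solution of $w_x=N(q)w+r$ that decays rapidly at $+\infty$ satisfies
\begin{equation}\label{gron}
|w(x)|\le C\jb x\exp\Bigl(C\int_\R\jb y^2|q-\sgn y|\,dy\Bigr)\int_\R\jb y|r|\,dy .
\end{equation}
For (3), take $w=m_+-m_+^0$, for which $|r|\le C|v|$. For (2), take
\[
w=m_+-e^{-in_+/z}\col{\bar q/z+i\bar q_x/z^2}{1},\qquad
r=\frac{e^{-in_+/z}}{z^2}\col{-i\bar q_{xx}-i(1-|q|^2)(\bar q+i\bar q_x/z)}{q\bar q_x}.
\]
At $t=0$, \eqref{v} gives $|r|\le C|z|^{-2}\jb x^{-4}$ and bounds the exponential in \eqref{gron} by $C$.
\end{proof}

\section{Transition coefficients and their estimates}

The transition coefficients are
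\[
a(z)=\frac{\{\varphi,\psi\}}{1-z^{-2}},\qquad b(z)=\frac{\{\tilde\psi,\varphi\}}{1-z^{-2}},
\]
where $b$ is defined on $\Sigma$ only. They do not depend on $(t,x)$. The function $\zeta a=\frac z2\{\varphi,\psi\}$ is holomorphic in $\C\setminus\{0,-i\}$, and
\eqref{sym} shows that $\bar a=-a$ on $\Gamma\setminus\{\pm1\}$. On $\Sigma$, Lemma \ref{jost}(1) gives
$\{\tilde\psi,\psi\}=\{\varphi,\tilde\varphi\}=1-z^{-2}$, and therefore
\begin{equation}\label{ab}
\varphi=a\tilde\psi+b\psi,\qquad|a|^2=1+|b|^2\qquad\text{on }\Sigma .
\end{equation}
In particular the meromorphic function $1/a$ is bounded on $\Sigma$, so it is holomorphic at $\pm1$. By \eqref{exp},
\begin{equation}\label{mass}
a=1-\frac{iM}z+O_*(z^{-2})\quad\text{as }z\to\infty\text{ in }D,\qquad\text{where } M=n_++n_- .
\end{equation}
Thus the mass $M$ is conserved. Computing it at $t=0$ gives $M=2+O(\vep)$.

The equation $\chi_x=A\chi$ at $t=0$ reads $L\chi=\lambda\chi$, with the self-adjoint operator
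\[
L=\begin{pmatrix}i\p_x&\bar q(0,x)\\ q(0,x)&-i\p_x\end{pmatrix}.
\]

\begin{Lemma}\label{zeros}
For $\Im z>0$, $a(z)=0$ if and only if $\lambda(z)$ is an eigenvalue of $L$. These zeros $z_j$ lie on $\Gamma$, are simple, and are finite in number.
There are constants $\mu_j>0$ such that, for all $(t,x)$,
\begin{equation}\label{norming}
\varphi(t,x,z_j)=2i\mu_j\,a'(z_j)\,\tilde\psi(t,x,z_j).
\end{equation}
\end{Lemma}

\begin{proof}
Take $t=0$ and $\Im z>0$. Then $\psi$ and $\p_z\psi$ decay exponentially at $+\infty$, and $\varphi$ and $\p_z\varphi$ at $-\infty$. If $a(z)=0$, then $\psi$ is proportional
to $\varphi$ and is an eigenfunction. Conversely, an eigenfunction has zero Wronskian with both $\psi$ and $\varphi$, which forces $a(z)=0$.
Eigenvalues are real, so the zeros lie on $\Gamma$. There are finitely many, since $a$ is meromorphic near $\Gamma$.

At $z_j$, \eqref{sym} shows that $\varphi=\gamma\tilde\psi$ for all $(t,x)$, with a constant $\gamma\ne0$. Differentiating $\chi_x=A\chi$ in $z$ gives, at $z_j$,
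\[
\p_x\{\p_z\varphi,\psi\}=-\p_x\{\varphi,\p_z\psi\}=-i\lambda'(z_j)(\varphi_1\psi_2+\varphi_2\psi_1)=-i\lambda'(z_j)\gamma|\psi|^2 .
\]
At $t=0$, integrate the first Wronskian from $-\infty$ and the second from $+\infty$, and add. Since $2\lambda'=1-z^{-2}$, we get
$a'(z_j)=-\frac i2\gamma\|\psi(0,\cdot,z_j)\|_{L^2}^2\ne0$. This is \eqref{norming} with $\mu_j=\|\psi(0,\cdot,z_j)\|_{L^2}^{-2}$.
\end{proof}

\begin{Lemma}\label{pert}
{\rm(1)} We have $|a-a^0|\le C\vep|z/\zeta|$ in $D\setminus\{\pm1\}$. In the disc $|z-i|<\frac12$ the function $a$ has exactly one zero $z_0$, and
\[
z_0=i+O(\vep),\qquad 2ia'(z_0)=1+O(\vep),\qquad\mu_0=1+O(\vep).
\]
{\rm(2)} On $\Sigma$ we have $|\zeta b|\le C\vep$ and $\int_{|\zeta|\ge1}|b|\,dz\le C\vep$. There are real numbers $\beta_\pm=O(\vep)$ such that
\[
b=\frac{\beta_\pm}\zeta+O(\vep)\qquad\text{for }z\in\Sigma,\quad\vep\le\pm\zeta\le1 .
\]
\end{Lemma}

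\begin{proof}
(1) The bound on $a-a^0$ follows from Lemma \ref{jost}(3) at $x=0$. Rouch\'e's theorem and Cauchy's estimates then give the claims on $z_0$ and $a'(z_0)$.
At $(t,x,z)=(0,0,z_0)$, both $\varphi$ and $\tilde\psi$ equal $\frac12(1,i)^T+O(\vep)$, so \eqref{norming} gives $\mu_0=1+O(\vep)$.

(2) For $z\in\overline\Sigma$ let $W=\{\tilde\psi,\varphi\}$, so that $\zeta b=zW/2$. At $t=0$, the function $\{\tilde\psi^0,\varphi\}$ of $x$ vanishes to the left of the
support of $v$ and equals $W$ to the right of it. Integrating its derivative gives
\[
W=\int_\R e^{-2i\zeta x}\{\tilde m_+^0,Vm_-\}\,dx,\qquad V=\begin{pmatrix}0&i\bar v\\-iv&0\end{pmatrix}.
\]
Let $W_1$ be the same integral with $m_-^0$ in place of $m_-$. From \eqref{v} and \eqref{m0} we get $|W_1'|\le C\vep$ and, integrating by parts twice when $|z|\ge2$,
$|W_1|\le C\vep z^{-2}$. Lemma \ref{jost}(3) gives $|W-W_1|\le C\vep^2$. On the other hand, inserting \eqref{exp} in $W=\{\tilde m_+,m_-\}|_{t=x=0}$ gives
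$|W|\le Cz^{-2}$. Hence
\[
|W-W_1|\le C\min(\vep^2,z^{-2}).
\]
It follows that $|zW|\le C\vep$, that $\int_\Sigma|W|\,dz\le C\vep$, and that $W=W(\pm1)+O(\vep|\zeta|)$ for $\vep\le\pm\zeta\le1$. These are the stated estimates, with
$\beta_\pm=\pm W(\pm1)/2$. Finally, at $z=\pm1$, \eqref{sym} gives $\overline W=-\{\psi,\tilde\varphi\}=W$.
\end{proof}

\begin{Remark}\label{rem}
For real $v$, the formula for $W_1(1)$ gives $\beta_+=-\int v\tanh x\,dx+O(\vep^2)$. So in general $\beta_+=\lim_{z\to1}\zeta b$ is not zero, and then $|b/a|\to1$ as $z\to1$,
however small $\vep$ is.
\end{Remark}

\section{The variational principle}

Fix $(t,x)$ and $\omega\in\C$ with $|\omega|=1$. Set
\[
\rho=\frac ba\,e^{2i\theta}\quad\text{on }\Sigma,\qquad\kappa_j=\mu_je^{2i\theta(t,x,z_j)} .
\]
Then $|\rho|\le1$ and $\kappa_j>0$. We call a function $F$ \emph{admissible} if it is holomorphic near $\overline\Omega$, if $\bar F=zF$ on $\Gamma$, and if, for some $F_1\in\C$,
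\[
F=\omega\Bigl(1+\frac{F_1}z\Bigr)+O_*(z^{-2})\qquad\text{as }z\to\infty\text{ in }\overline\Omega .
\]
For such $F$ we define, with $\Sigma_R=\Sigma\cap[-R,R]$,
\begin{equation}\label{J}
J(F)=-\Im F_1+\sum_j\kappa_j|F(z_j)|^2+\frac1{2\pi}\lim_{R\to\infty}\Bigl(\int_{\Sigma_R}|F|^2dz-2R\Bigr)+\frac1{2\pi}\Re\int_\Sigma\rho F^2dz .
\end{equation}
The limit exists because $1/z$ is odd, and the last integral converges by Lemma \ref{pert}(2).

\begin{Proposition}\label{var}
Let $\ell(\chi)=\bar\omega\chi_1+\omega\chi_2$. The function $f=\ell(m_+)$ is admissible, and for every admissible $F$,
\[
n_+(t,x)+\Im\bigl(\omega^2q(t,x)\bigr)=J(f)\le J(F).
\]
\end{Proposition}

\begin{proof}
Let $g=\ell(m_-)/a$. This function is holomorphic near $\overline\Omega$, apart from at most simple poles at the $z_j$. Since $\ell(\tilde\chi)=\overline{\ell(\chi)}$,
the relations \eqref{ab}, \eqref{sym} and \eqref{norming} become
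\[
g=\bar f+\rho f\ \text{ on }\Sigma,\qquad \bar f=zf,\ \ \bar g=zg\ \text{ on }\Gamma,\qquad\Res_{z_j}g=2i\kappa_j\overline{f(z_j)} .
\]
By \eqref{exp} and \eqref{mass},
\[
f=\omega\Bigl(1+\frac{f_1}z\Bigr)+O_*(z^{-2}),\qquad g=\bar\omega\Bigl(1+\frac{\bar f_1}z\Bigr)+O_*(z^{-2}),\qquad f_1=\overline{\omega^2q}-in_+ .
\]
So $f$ is admissible, and $-\Im f_1=n_++\Im(\omega^2q)$.

We integrate $\Phi=g\,(f-2F)$ over the positively oriented boundary of $\Omega\cap\{|z|<R\}$, avoiding each $z_j$ by a small arc in $\Omega$ whose radius tends to $0$.
The real parts of the contributions are as follows.
\begin{itemize}
\item On $\Sigma_R$ we have $\Re\Phi=Q(f-F)-Q(F)$, where $Q(w)=|w|^2+\Re(\rho w^2)\ge0$.
\item On $\Gamma$ the function $z\Phi$ is real and $dz/z$ is purely imaginary, so the contribution is $0$.
\item The arc around $z_j$ gives, in the limit,
\[
\Re\bigl(-i\pi\Res_{z_j}\Phi\bigr)=2\pi\kappa_j\bigl(|f(z_j)-F(z_j)|^2-|F(z_j)|^2\bigr).
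\]
\item On $|z|=R$ we have $\Phi=-1+(f_1-\bar f_1-2F_1)/z+O_*(z^{-2})$. This gives $2R-2\pi\Im(f_1-F_1)+o(1)$.
\end{itemize}
By Cauchy's theorem the sum is zero. Letting $R\to\infty$, we obtain
\[
J(F)=-\Im f_1+\frac1{2\pi}\int_\Sigma Q(f-F)\,dz+\sum_j\kappa_j|f(z_j)-F(z_j)|^2 .
\]
The last two terms are nonnegative, and they vanish for $F=f$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Dispersion enters only through the following estimate, which is proved in Appendix A.

\begin{Lemma}\label{osc}
For all $X,T\in\R$ and $0<\delta<1$,
\[
\Bigl|\int_\delta^1\sin\bigl(Xs+Ts\sqrt{1+s^2}\bigr)\frac{ds}s\Bigr|\le C .
\]
\end{Lemma}

Write $z_0=\lambda_0+i\nu_0$, so that $\lambda(z_0)=\lambda_0=O(\vep)$ and $\nu_0=1+O(\vep)$, and set
\[
\xi=\nu_0(x-2\lambda_0t).
\]
Then $\kappa_0=\mu_0e^{-2\xi}$. We can now prove the first inequality in \eqref{two}.

\begin{Proposition}\label{one}
For all $(t,x)\in\R^2$,
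\[
|q(t,x)-\tanh\xi|\le1-\tanh\xi-n_+(t,x)+C\vep .
\]
\end{Proposition}

\begin{proof}
Fix $(t,x)$, and choose $\omega$ so that $\Im\bigl(\omega^2(q-\tanh\xi)\bigr)=|q-\tanh\xi|$. Write $p=p(\xi)$ and $e_\pm=\omega\pm\bar\omega/z$.

Let $J^0$ be the functional \eqref{J} for $v=0$ at the point $(0,\xi)$. In that case $\rho=0$, and the only zero is $i$, with weight $e^{-2\xi}$. By \eqref{m0}, the minimizer is
\[
f^0=a^0G^0,\qquad G^0=p\,\frac{z+i}{z-i}\,e_++(1-p)\,e_- ,
\]
and Proposition \ref{var} gives $J^0(f^0)=1-\tanh\xi+\Im(\omega^2\tanh\xi)$. By the same proposition, it is enough to find an admissible $F$ such that
\begin{equation}\label{goal}
J(F)=J^0(f^0)+O(\vep).
\end{equation}
We take
\[
F=a\,h\,G,\qquad h=\frac\zeta{\zeta+i\vep},\qquad G=p\,\frac{z+z_0}{z-z_0}\,e_++(1-p)\,e_- .
\]
The factor $h$ has no pole in $\overline\Omega$ and cancels the possible poles of $a$ at $\pm1$, while $a$ cancels the pole of $G$. On $\Gamma$ we have
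$\bar a=-a$, $\bar h=h$ and $\bar G=-zG$; the last relation holds because $\bar e_\pm=\pm ze_\pm$ and $(z+z_0)/(z-z_0)$ is purely imaginary. Together with
\eqref{mass}, this shows that $F$ is admissible. The functions $G$, $G'$ and $G^0$ are $O(1)$ on $\Sigma$. On $\Sigma$ and for $|z|\ge2$,
\begin{equation}\label{GG}
G-G^0=\frac{2pz(z_0-i)}{(z-z_0)(z-i)}\,e_+=\frac{2p\omega(z_0-i)}z+O(\vep z^{-2}).
\end{equation}
We compare the four terms of \eqref{J} in turn. In the integrals we use that $z\mapsto\zeta$ maps $\Sigma$ bijectively onto $\R\setminus\{0\}$, with $1\le dz/d\zeta\le2$.

\medskip\noindent
\emph{First term.} By \eqref{mass} and \eqref{GG},
\[
F_1-f_1^0=-i(M-2)-2i\vep+2p(z_0-i)=O(\vep).
\]

\noindent
\emph{Second term.} We have $F(z_j)=0$ for $j\ne0$. Also $f^0(i)=p\,e_+(i)$ and, by Lemma \ref{pert}(1),
\[
F(z_0)=2z_0a'(z_0)h(z_0)\,p\,e_+(z_0)=p\,\bigl(e_+(i)+O(\vep)\bigr).
\]
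Since $e^{-2\xi}p^2=p(1-p)\le1$, it follows that $\kappa_0|F(z_0)|^2=e^{-2\xi}|f^0(i)|^2+O(\vep)$.

\medskip\noindent
\emph{Third term.} On $\Sigma$, \eqref{ab} and Lemma \ref{pert}(2) give
\[
|ah|^2-1=\frac{|\zeta b|^2-\vep^2}{\zeta^2+\vep^2}=O\Bigl(\frac{\vep^2}{\zeta^2+\vep^2}\Bigr).
\]
In particular $|F|\le C$ on $\Sigma$. Using $|a^0|=1$, $G^0=\omega+O(1/z)$ and \eqref{GG}, we get
\[
|F|^2-|f^0|^2=\frac{4p\lambda_0}z+O\Bigl(\frac\vep{z^2}+\frac{\vep^2}{\zeta^2+\vep^2}\Bigr).
\]
The term in $1/z$ is odd, so the integral over $\Sigma_R$ is $O(\vep)$, uniformly in $R$.

\medskip\noindent
\emph{Fourth term.} We must show that $\Re\int_\Sigma\rho F^2dz=O(\vep)$. Since $|\rho F^2|\le C\min(1,|b|)$, the regions $|\zeta|\le\vep$ and $|\zeta|\ge1$ contribute $O(\vep)$.
For $\vep\le\pm\zeta\le1$, Lemma \ref{pert} gives
\[
ah^2G^2\,\frac{dz}{d\zeta}=a^0(\pm1)G(\pm1)^2+O\Bigl(|\zeta|+\frac\vep{|\zeta|}\Bigr),\qquad b=\frac{\beta_\pm}\zeta+O(\vep).
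\]
Here $a^0(\pm1)=\mp i$, and $G(\pm1)^2$ is real because $\bar G=-zG$ on $\Gamma$. Hence, with real numbers $\sigma_\pm=O(\vep)$,
\[
\rho F^2\,\frac{dz}{d\zeta}=i\sigma_\pm\frac{e^{2i\theta}}\zeta+O\Bigl(\vep+\frac{\vep^2}{\zeta^2}\Bigr).
\]
The integral of the remainder over $\vep\le\pm\zeta\le1$ is $O(\vep)$. The main term has real part $-\sigma_\pm\sin(2\theta)/\zeta$, where
$\theta=x\zeta\mp2t\zeta\sqrt{1+\zeta^2}$. Its integral is $O(\vep)$ by Lemma \ref{osc}. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{v} first. The function $-q(t,-x)$ solves \eqref{NLS} with datum $\tanh x-v(-x)$, so the results above apply to it.
Its operator $L$ is conjugate, by $x\mapsto-x$, to the negative of the original one. By Lemma \ref{zeros}, its zero near $i$ is therefore $-\lambda_0+i\nu_0$.
Proposition \ref{one}, applied to this solution at the point $(t,-x)$, reads
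\[
|q(t,x)-\tanh\xi|\le1+\tanh\xi-n_-(t,x)+C\vep .
\]
Adding the two inequalities gives
\[
2|q(t,x)-\tanh\xi|\le2-M+C\vep\le C\vep .
\]
Since $|\tanh(\nu_0s)-\tanh s|\le C|\nu_0-1|$ for all $s\in\R$, we conclude that
\begin{equation}\label{final}
\sup_{(t,x)\in\R^2}|q(t,x)-\tanh(x-2\lambda_0t)|\le C\vep,\qquad|\lambda_0|\le C\vep .
\end{equation}

Now let $v(x)=\vep u_1(\sqrt2x)$ with $u_1$ as in \eqref{hyp}. By truncation and mollification, $v$ is the limit in $H^1$ of functions $v_n$ that satisfy \eqref{v}
with $C\vep$ in place of $\vep$. Along a subsequence the corresponding numbers $\lambda_0$ converge. By Lemma \ref{cauchy} and the continuity of $q$, \eqref{final} passes to the limit.
As $u(t,x)=q(t/2,x/\sqrt2)$, the theorem follows with $c=\sqrt2\lambda_0$.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{cauchy}]
The function $w=q-\tanh$ solves $iw_t+w_{xx}=P(w)$, where $P$ is a polynomial in $w$, $\bar w$ and $\tanh x$ that vanishes for $w=0$. The conserved energy bounds
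$\|q(t)\|_{L^\infty}$, because $|\p_x(|q|^3/3-|q|)|\le|q_x|\,\bigl||q|^2-1\bigr|$ and $|q|\to1$ at infinity. Hence, with constants depending on the energies,
\[
\|P(w_n)-P(w)\|_{L^2}\le K\|w_n-w\|_{L^2},\qquad\|P(w)\|_{H^k}\le K_k\|w\|_{H^k},
\]
the second bound by the Gagliardo--Nirenberg inequalities. Duhamel's formula and Gronwall's lemma give the first assertion. For $v\in C_c^\infty$ they also give
$w\in C(\R,H^k)$ for every $k$.

In that case $P(w)=V_1w+V_2\bar w$, where $V_1$, $V_2$ and all their $x$-derivatives are bounded, locally uniformly in $t$.
The function $x^jw$ solves the same linear equation with the additional source $2jx^{j-1}w_x+j(j-1)x^{j-2}w$. By induction on $j$, the $H^k$ energy estimate (with the weight truncated first)
bounds $x^jw$ in every $H^k$, locally uniformly in $t$. Smoothness in $t$ then follows from the equation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
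We use the splitting argument of Stein and Wainger \cite{SW}. On $[0,1]$ the phase $\phi(s)=Xs+Ts\sqrt{1+s^2}$ satisfies
\[
|\phi(s)-(X+T)s|\le|T|s^3,\qquad|\phi'''(s)|=3|T|(1+s^2)^{-5/2}\ge|T|/2 .
\]
On the part of $[\delta,1]$ where $|T|s^3\le1$, replacing $\phi(s)$ by $(X+T)s$ changes the integral by at most $1/3$, and the integrals of $\sin s/s$ over intervals are uniformly bounded.

The remaining part, if there is one, is an interval with endpoints $s_0\ge|T|^{-1/3}$ and $1$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that
$|\int_Ie^{i\phi}ds|\le C\Lambda^{-1/3}$ whenever $\phi$ is real and smooth and $|\phi'''|\ge\Lambda$ on the interval $I$. An integration by parts therefore bounds this part by $C|T|^{-1/3}/s_0\le C$.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Corollary \ref{cor}]
We expand the energy as in \cite{GS}. For $w\in H^1$, the equation $U_0''=(U_0^2-1)U_0$ gives
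\[
H(U_0+w)-H(U_0)=\int_\R\frac12|w'|^2+\frac14\bigl(|U_0+w|^2-U_0^2\bigr)^2-\frac12(1-U_0^2)|w|^2\,dx .
\]
With $w=\vep u_1$, this shows that $H(u_0)-H(U_0)=O(\vep^2)$. Now take $w=u(t,\cdot+ct)-U_0$. The left side is unchanged, by conservation of energy.
Since $1-U_0^2$ is integrable, Theorem \ref{main} shows that the last term contributes $O(\vep^2)$. So the first two terms contribute $O(\vep^2)$ as well.
Together with $|w(0)|\le C\vep$, this proves the corollary.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut and D. Smets, Orbital stability of the black soliton for the Gross--Pitaevskii equation,
\emph{Indiana Univ. Math. J.} 57 (2008); arXiv:0804.0746.

\bibitem{CJ} S. Cuccagna and R. Jenkins, On the asymptotic stability of $N$-soliton solutions of the defocusing nonlinear Schr\"odinger equation,
\emph{Comm. Math. Phys.} 343 (2016); arXiv:1410.6887.

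\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{GaPe} T. Gallay and D. Pelinovsky, Orbital stability in the cubic defocusing NLS equation: II. The black soliton,
\emph{J. Differential Equations} 258 (2015); arXiv:1412.6804.

\bibitem{GZ} P. G\'erard and Z. Zhang, Orbital stability of traveling waves for the one-dimensional Gross--Pitaevskii equation,
\emph{J. Math. Pures Appl.} 91 (2009). Our references are to the version arXiv:0807.4090.

\bibitem{GS} P. Gravejat and D. Smets, Asymptotic stability of the black soliton for the Gross--Pitaevskii equation,
\emph{Proc. London Math. Soc.} 111 (2015).

\bibitem{HM} J. Holmer and N. Malik, Direct virial estimates and asymptotic stability of gray solitons, arXiv:2611.40174.

\bibitem{KM} M. Kanal and H. E. Moses, A variational principle for the Gelfand--Levitan equation and the Korteweg--de Vries equation,
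\emph{J. Math. Phys.} 19 (1978).

\bibitem{Lin} Z. Lin, Stability and instability of traveling solitonic bubbles, \emph{Adv. Differential Equations} 7 (2002).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein and S. Wainger, The estimation of an integral arising in multiplier transformations, \emph{Studia Math.} 35 (1970).

\bibitem{VY} A. Volberg and P. Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals
or a Cantor set of positive length, \emph{Comm. Math. Phys.} 226 (2002); arXiv:math/0104156.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Interaction between solitons in a stable medium, \emph{Sov. Phys. JETP} 37 (1973).

\bibitem{Zh} P. E. Zhidkov, \emph{Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory}, Lecture Notes in Math. 1756, Springer, 2001.

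\end{thebibliography}
\end{document}
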